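# The type B derangement formula by one subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis and Savvidou expressed the derangement polynomial of type $B$ as a positive sum of products of ordinary derangement and Eulerian polynomials. We prove their formula directly from the definitions. We count signed permutations once by excedances and once by weak excedances, and subtract. The formula then reduces to the identity
$$(1+xA)^2-x(1+A)^2=(1-x)(1-xA^2).$$
We also give short, self-contained proofs of their unimodal decomposition and of its geometric interpretation.

## 1. The theorem and its earlier proofs

For a permutation $w$ of a finite set of integers, the numbers of excedances and weak excedances are
$$\operatorname{exc}(w)=\#\{a:w(a)>a\},\qquad \operatorname{wex}(w)=\#\{a:w(a)\ge a\}.$$
The *Eulerian polynomial* $A_n(x)$ is the sum of $x^{\operatorname{exc}(w)}$ over all permutations of $[n]=\{1,\dots,n\}$. The *derangement polynomial* $d_n(x)$ is the same sum over permutations without fixed points. We set $A_0=0$ and $d_0=1$.

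A *signed permutation* of $[n]$ is a choice of sign for each of $1,\dots,n$, together with a permutation $w$ of the resulting set of $n$ integers. It is a *derangement* if it has no positive fixed point. Brenti's statistic $\operatorname{exc}_B(w)$ is $\operatorname{exc}(w)$ plus the number of negative fixed points. The polynomial $d_n^B(x)$ is the sum of $x^{\operatorname{exc}_B(w)}$ over all signed derangements of $[n]$. These are the definitions of [AS, §2].

**Theorem 1** (Athanasiadis–Savvidou [AS, Theorem 1.1]). *For every $n\ge0$,*
$$d_n^B(x)=\sum\binom{n}{r_0,r_1,\dots,r_k}\,x^{\lfloor (k+1)/2\rfloor}\,d_{r_0}(x)A_{r_1}(x)\cdots A_{r_k}(x),\tag{1}$$
*where the sum is over all $k\ge0$ and all sequences $(r_0,\dots,r_k)$ of nonnegative integers with sum $n$.*

**Earlier proofs.** I know of two proofs, both in [AS, §3].

- The first is bijective. It writes a signed derangement in a standard cycle form, removes the all-positive cycles, concatenates the others, and cuts the resulting word into runs of constant sign. Inverse excedances are then matched with ascents in the odd-numbered runs and descents in the even-numbered runs. The check of bijectivity is left to the reader.
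- The second verifies an identity among three quoted closed-form generating functions. These are Euler's for $A_n$, Brenti's for $d_n$ [B], and that of Chen–Tang–Zhao [CTZ] and Chow [C] for $d_n^B$.

The main consequence of (1) is that $d_n^B$ is a sum of two $\gamma$-nonnegative polynomials. This consequence has since been reproved and extended using homology of Rees products [A], continued fractions [SZ], real-rootedness [BS], and systems of recurrences [MMYY].

**What is new.** The difficulty in (1) lies in the cycles that contain both signs. Our proof never examines those cycles. Their generating function is treated as an unknown, and one linear equation determines it. We need no standard cycle form, runs or descents, and none of the three closed forms. The only ingredients are the product rule for exponential generating functions and a classical rotation of permutations [FS], whose proof is included.

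Section 2 is the whole proof of Theorem 1. Sections 3 and 4 recover the other two results stated in the introduction of [AS].

## 2. Proof of Theorem 1

The *series* of a family of permutations, counted by a statistic $s$, is $\sum_w x^{s(w)}t^{n}/n!$, where $n$ is the size of $w$. Let $A$, $D$ and $D^B$ be the exponential generating functions of $A_n$, $d_n$ and $d_n^B$. Let $E$ and $W$ be the series of all signed permutations counted by $\operatorname{exc}$ and by $\operatorname{wex}$, respectively.

**Rotate.** Given a permutation $w$ of a nonempty set $\{a_1<\dots<a_n\}$, put $w'(a_i)=w(a_{i+1})$, with indices modulo $n$. For $i<n$ we have $w'(a_i)>a_i$ exactly when $w(a_{i+1})\ge a_{i+1}$. Also $w(a_1)\ge a_1$ always holds, and $w'(a_n)>a_n$ never does. So the bijection $w\mapsto w'$ satisfies $\operatorname{wex}(w)=\operatorname{exc}(w')+1$.

Thus ordinary permutations have series $1+A$ by $\operatorname{exc}$ and $1+xA$ by $\operatorname{wex}$. Likewise $W-1=x(E-1)$.

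**Split.** Each cycle of a signed permutation is all-positive, all-negative or *mixed*. Grouping the cycles by type splits the signed permutation into three independent parts. Our statistics add over the parts and are unchanged by order-preserving relabelling that keeps signs, so the three series multiply.

A mixed cycle is not a fixed point, so $\operatorname{exc}$, $\operatorname{wex}$ and $\operatorname{exc}_B$ agree on signed permutations with only mixed cycles. Let $M$ be their common series. On the all-positive part $\operatorname{exc}_B=\operatorname{exc}$, and on the all-negative part $\operatorname{exc}_B=\operatorname{wex}$. Hence
$$E=(1+A)^2M,\qquad W=(1+xA)^2M,\qquad D^B=D\,(1+xA)\,M.\tag{2}$$

**Subtract.** We now have
$$1-x=W-xE=\big((1+xA)^2-x(1+A)^2\big)M=(1-x)(1-xA^2)M.$$
Therefore $M=1/(1-xA^2)$, and
$$D^B=D\,\frac{1+xA}{1-xA^2}=\sum_{k\ge0}x^{\lfloor (k+1)/2\rfloor}DA^k.$$
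Taking the coefficient of $t^n/n!$ gives (1). ∎

## 3. The symmetric unimodal decomposition

Let $f_n^+$ and $f_n^-$ be the sums of the terms of (1) with $k$ even and $k$ odd, respectively. Their exponential generating functions are
$$F^+=DM,\qquad F^-=xA\,DM.\tag{3}$$
In (2), the factor $1+xA$ of $D^B$ records the all-negative cycles. So *$f_n^+$ counts the signed derangements with no all-negative cycle, and $f_n^-$ counts the others*, both by $\operatorname{exc}_B$. This interpretation differs from that of [AS, Proposition 4.1], and I have not seen it elsewhere.

Let $\Gamma_m$ be the set of nonnegative linear combinations of the polynomials $x^i(1+x)^{m-2i}$, $0\le i\le m/2$. Its members are called *$\gamma$-nonnegative*. They are symmetric and unimodal with center $m/2$. If a member has integer coefficients, then the coefficients of this combination are integers too, by unitriangularity. Note that $\Gamma_l\Gamma_m\subseteq\Gamma_{l+m}$, $1+x\in\Gamma_1$ and $x\in\Gamma_2$.

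**Corollary 2** ([AS, Corollary 1.2]). *We have $f_n^+\in\Gamma_n$ and $f_n^-\in\Gamma_{n+1}$. The sum $d_n^B=f_n^++f_n^-$ is the unique decomposition of $d_n^B$ into polynomials symmetric about $n/2$ and $(n+1)/2$. The polynomial $d_n^B$ is unimodal with a peak at $\lfloor(n+1)/2\rfloor$.*

The proof in [AS] quotes the $\gamma$-nonnegativity of $A_n$ and $d_n$. Here both facts follow from the same splitting.

*Proof.* There are $2^n$ choices of signs, so $1+A(2t)=E=(1+A)^2M$. Splitting the signed permutations with no fixed point of either sign similarly gives $D(2t)=D^2M$. Multiplying both equations by $1-xA^2$ yields
$$A(2t)=2A+(1+x)A^2+xA^2A(2t),\qquad D(2t)=D^2+xA^2D(2t).$$
For $n\ge2$, compare coefficients of $t^n/n!$. In each product below, the indices are less than $n$ and sum to $n$.

- $(2^n-2)A_n$ is a nonnegative combination of products $(1+x)A_iA_j$ and $xA_iA_jA_l$.
- $(2^n-2)d_n$ is a nonnegative combination of products $d_id_j$ and $xA_iA_jd_l$.

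Starting from $A_1=d_0=1$ and $d_1=0$, induction gives $A_n\in\Gamma_{n-1}$ for $n\ge1$ and $d_n\in\Gamma_n$ for $n\ge0$. Hence a term of (1) lies in $\Gamma_n$ if $k$ is even and in $\Gamma_{n+1}$ if $k$ is odd.

The decomposition is unique because $g(x)=x^ng(1/x)=x^{n+1}g(1/x)$ forces $g=0$. Finally, $\lfloor(n+1)/2\rfloor$ is a peak of both summands. ∎

**Remark (more colors).** Give each letter one of $c$ colors, and let color $0$ play the role of "positive" and all other colors that of "negative". Put $\tilde A=A((c-1)t)$. The subtraction in Section 2 becomes
$$(1+xA)(1+x\tilde A)-x(1+A)(1+\tilde A)=(1-x)(1-xA\tilde A).$$
So the colored derangements have series $D(1+x\tilde A)/(1-xA\tilde A)$. In other words, (1) holds for them with an extra factor $(c-1)^{r_1+r_3+\cdots}$ in each term. This proves the $\gamma$-nonnegativity assertion of [A, Theorem 1.3].

## 4. The geometric interpretation

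Let $K_n$ be the simplicial complex of chains of intervals $[P,Q]$, where $\varnothing\ne P\subseteq Q\subseteq[n]$ and intervals are ordered by inclusion. It is the barycentric subdivision of the cubical barycentric subdivision of the simplex on $[n]$. Its restriction to a face with $k$ vertices is a copy of $K_k$. Its $h$-polynomial and local $h$-polynomial are therefore, by definition,
$$h(K_n,x)=\sum_{C\in K_n}x^{|C|}(1-x)^{n-|C|},\qquad \ell_n(x)=\sum_{k=0}^n(-1)^{n-k}\binom nk h(K_k,x).$$

Now write signed permutations as words $w_1\cdots w_n$, set $w_0=0$, and let $\operatorname{des}_B(w)=\#\{0\le j<n:w_j>w_{j+1}\}$. Let $B_n^+(x)$ and $B_n^-(x)$ be the sums of $x^{\operatorname{des}_B(w)}$ over the words with $w_n>0$ and $w_n<0$, respectively. Set $B_0^+=1$ and $B_0^-=0$.

**Theorem 3** ([AS, Theorem 1.3]). *For every $n\ge0$,*
$$f_n^+=\ell_n,\qquad f_n^\pm=\sum_{k=0}^n(-1)^{n-k}\binom nk B_k^\pm .$$

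The proofs in [AS] use flag $h$-vectors, together with either relative local $h$-vectors or recurrences. Two standard counts suffice instead: counting multichains, and sorting integer vectors as in the theory of $P$-partitions [S, §§3.12, 3.15].

*Proof.* Let $g_n^\pm$ be the coefficient of $t^n/n!$ in $e^tF^\pm$. We must show that $g_n^+=h(K_n,x)$ and $g_n^\pm=B_n^\pm$. This is clear for $n=0$, so let $n\ge1$.

Removing fixed points gives $1+A=e^tD$ and $1+xA=e^{xt}D$. With $z=e^{(1-x)t}$, it follows that $1+A=z(1+xA)$, so $A=(z-1)/(1-xz)$. By (3),
$$e^tF^+=\frac{1+A}{1-xA^2}=1+\frac{z-1}{1-xz^2},\qquad e^tF^-=\frac{xA(1+A)}{1-xA^2}=\frac{xz(z-1)}{1-xz^2}.$$
Expanding the geometric series gives
$$\frac{g_n^+}{(1-x)^n}=\sum_{m\ge0}\big((2m+1)^n-(2m)^n\big)x^m,\qquad \frac{g_n^-}{(1-x)^n}=\sum_{m\ge1}\big((2m)^n-(2m-1)^n\big)x^m.\tag{4}$$

The coefficient of $x^m$ in $h(K_n,x)/(1-x)^n=\sum_C(x/(1-x))^{|C|}$ counts multichains of $m$ intervals. These are the sequences
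$$\varnothing\ne P_m\subseteq\dots\subseteq P_1\subseteq Q_1\subseteq\dots\subseteq Q_m\subseteq[n].$$
Each element of $[n]$ first appears in one of $2m+1$ places, and the first place must be used. So there are $(2m+1)^n-(2m)^n$ such sequences, and (4) gives $h(K_n,x)=g_n^+$.

Next take $v\in\mathbb Z^n$. Give each index $i$ the sign of $v_i$, with a plus sign if $v_i=0$. List the signed indices by increasing $|v_i|$, with tied indices in increasing order. This yields a word $w$ and sorted absolute values $b_1,\dots,b_n$.

The vectors yielding a given $w$ correspond to the integer sequences $0=b_0\le b_1\le\dots\le b_n$ with $b_j<b_{j+1}$ whenever $w_j>w_{j+1}$. Summing $x^{b_n}$ over these sequences gives $x^{\operatorname{des}_B(w)}/(1-x)^n$.

Among the vectors with $\max_i|v_i|=m$, those with $w_n>0$ are exactly those with an entry equal to $m$. There are $(2m+1)^n-(2m)^n$ of them. The others number $(2m)^n-(2m-1)^n$ if $m\ge1$, and there are none if $m=0$. By (4), $B_n^\pm=g_n^\pm$. ∎

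The same sorting, restricted to $v\ge0$ and compared with $A=\sum_{m\ge0}(z^{m+1}-z^m)x^m$, recovers the classical fact that $A_n$ also counts permutations by descents. So the proofs remain self-contained if one prefers that definition of $A_n$.
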